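\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp decay rate of Ricci pinching]{On the sharp decay rate of Ricci
pinching in complete K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53C55; Secondary 32Q15, 53C21.}
\keywords{Ricci pinching, heat kernel, anticanonical section, dimension
estimate, volume growth.}

\begin{abstract}
Let $M$ be a complete K\"ahler manifold of complex dimension $n\geq2$ with
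nonnegative Ricci curvature. Suppose that $\Ric_{\min}\geq\kappa(r)\Ric_{\max}$,
where $\kappa$ is a nonincreasing function of the distance to a point. We show
that $M$ is compact or Ricci flat if $\int^{\infty}\kappa(r)\,dr/r=\infty$, and
that this condition cannot be weakened. In particular, the optimal logarithmic
exponent, left open by Liu and Ni for $n\geq3$, is one in every dimension. No
assumption is made on volume growth, curvature decay or bisectional curvature.
The main tool is a dimension estimate for anticanonical sections whose norms are
deformed by the heat equation.
\end{abstract}
\maketitle

\section{Introduction}

Hamilton conjectured that a complete three-manifold with nonnegative and
uniformly pinched Ricci curvature is compact or flat. This was proved through the
work of Lott (\cite{lo}), Deruelle, Schulze and Simon (\cite{dss}), and Lee and
Topping (\cite{lt}).

In K\"ahler geometry, Ni, Shi and Tam (\cite{nst}) obtained vanishing theorems for
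pinched $(1,1)$-forms under curvature and decay assumptions. Recently Liu and Ni
(\cite{ln}) allowed the pinching constant to tend to zero. They considered a
complete K\"ahler manifold of complex dimension $n\geq2$ with Euclidean volume
growth, which has either nonnegative bisectional curvature, or nonnegative Ricci
curvature and quadratic curvature decay. They proved that it is Ricci flat if
\begin{equation}\label{log}
\Ric_{\min}\geq\frac{c}{(\log(2+r))^{\alpha}}\Ric_{\max},\qquad
\alpha=\frac{1}{n-1},
\end{equation}
outside a compact set, where $r$ is the distance to a fixed point. They also gave
counterexamples for each $\alpha>1$, and pointed out that these do not decide
whether $1/(n-1)$ is optimal when $n\geq3$.

For a fixed pinching constant the extra hypotheses have since been removed. Yin
(\cite{yin}) dropped the volume growth in the case of nonnegative bisectional
curvature. Deng and Ji (\cite{dj}) then proved that every complete K\"ahler
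manifold with $n\geq2$ and nonnegative, uniformly pinched Ricci curvature is
compact or Ricci flat. This leaves the following question.

\begin{question}
What is the optimal exponent in \eqref{log} for $n\geq3$? More generally, which
decay rates of the pinching constant force a complete K\"ahler manifold with
$\Ric\geq0$ to be compact or Ricci flat?
\end{question}

Our main theorem answers both parts. All manifolds are connected, $o\in M$ is a
fixed point, and $r(x)=d(o,x)$.

\begin{theorem}\label{TA}
Let $n\geq2$ and let $\kappa:[0,\infty)\rightarrow[0,1]$ be nonincreasing. The
following statements are equivalent.

(i) There is a complete noncompact K\"ahler manifold of complex dimension $n$
whose Ricci curvature is nonnegative, is positive definite at some point, and
satisfies
\begin{equation}\label{pinch}
\Ric_{\min}(x)\geq\kappa(r(x))\Ric_{\max}(x)
\end{equation}
outside a compact set.

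(ii) $\displaystyle\int_{1}^{\infty}\kappa(r)\frac{dr}{r}<\infty$.
\end{theorem}

If the integral diverges, then $\kappa>0$, and \eqref{pinch} makes $\Ric$
positive definite wherever it is nonzero. Hence we obtain:

\begin{corollary}\label{CA}
Let $M$ be a complete K\"ahler manifold of complex dimension $n\geq2$ with
$\Ric\geq0$. Suppose that \eqref{pinch} holds on $M$, where $\kappa$ is
nonincreasing and $\int_{1}^{\infty}\kappa(r)\,dr/r=\infty$. Then $M$ is compact
or Ricci flat.
\end{corollary}

\begin{remark}
1. The optimal exponent in \eqref{log} is therefore $\alpha=1$ for every
$n\geq2$. The rate $1/(\log r\log\log r)$ is also admissible, and it is new even
for $n=2$ under the hypotheses of \cite{ln}.

2. Suppose that $M$ is noncompact and that the pinching in Corollary \ref{CA}
holds only outside a compact set. Then $\Ric=0$ outside that set. In the two
settings of \cite{ln}, the gap theorems used in \cite[Section 2]{ln} then give
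$\Ric\equiv0$. This last step fails in general, as one sees on the product of a
flat torus and a convex surface with a cylindrical end.

3. The cigar shows that $n\geq2$ is necessary.
\end{remark}

The proof rests on a lower bound for the scalar curvature, in which no pinching
is assumed. Write $\rho$ for the Ricci form, $S$ for its trace, and $V(r)$ for
the volume of the ball $B(r)=B(o,r)$.

\begin{theorem}\label{TB}
If $M$ is a complete noncompact K\"ahler manifold of complex dimension $n\geq2$
with $\Ric\geq0$, then
\[
\liminf_{R\rightarrow\infty}\frac{1}{\log R}\int_{1}^{R}
\Big(V(r)^{\frac1n-1}\int_{B(r)}S\Big)\frac{dr}{r}
\geq c(n)\Big(\int_{M}\rho^{n}\Big)^{1/n}.
\]
In particular, if $A=\limsup_{r\rightarrow\infty}r^{2}V(r)^{-1}\int_{B(r)}S$ is
finite, then
\[
\int_{M}\rho^{n}\leq C(n)A^{n}\lim_{r\rightarrow\infty}r^{-2n}V(r).
\]
\end{theorem}

Thus, if $\Ric$ is also positive definite at one point, quadratic decay of the
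average scalar curvature implies Euclidean volume growth. Under positive
bisectional curvature this implication is known from the work of Ni, Ni--Tam and
Liu; see the introduction of \cite{cl}.

The method comes from the dimension estimates of Ni (\cite{n}), Chen, Fu, Yin and
Zhu (\cite{cfyz}), and Chang, Han and Lin (\cite{chl}). In those papers one
deforms $\log|f|^{2}$ by the heat equation, and plays its growth for large time
against the number of jets at a point. We deform the metric of the anticanonical
bundle in the same way. The monotonicity formula used there requires nonnegative
bisectional curvature. We replace it by a determinant argument of the kind
introduced by Colding and Minicozzi (\cite{cm}) and Li (\cite{li}), together with
a weighted count in the spirit of Demailly's Morse inequalities (\cite{d2}). A
related count of holomorphic functions under $\Ric\geq0$ was given by H. Wang
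(\cite{w}). The use of $L^{2}$ anticanonical sections goes back to Mok (\cite{m})
and Chen and Zhu (\cite{cz}). The comparison of $S^{n}$ with $\rho^{n}$ under
pinching is taken from \cite{ln}.

In Section 2 we fix notation and estimate $\Ric_{\min}$ outside a small set.
Section 3 treats the heat equation. Section 4 contains the dimension estimates
and the proof of Theorem \ref{TB}. In Section 5 we prove a rough curvature bound,
which loses a large power of the pinching constant. In Section 6 we remove this
loss and prove that (i) implies (ii). The examples for the converse are given in
the Appendix.

\section{Preliminaries}

Throughout Sections 2--6, $(M,\omega)$ is a complete noncompact K\"ahler manifold
of complex dimension $n\geq2$ with $\Ric\geq0$. The letters $C,c$, with or
without numerical subscripts, denote positive constants depending only on $n$.
Integrals with no measure indicated are taken against $dV=\omega^{n}/n!$. We
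write $|E|$ for the volume of a set $E$, and $V(x,r)=|B(x,r)|$.

Let $0\leq\lambda_{1}\leq\dots\leq\lambda_{n}$ be the eigenvalues of $\rho$ with
respect to $\omega$, so that $\lambda_{1}=\Ric_{\min}$ and
$\lambda_{n}=\Ric_{\max}$. We put
\[
S=\lambda_{1}+\dots+\lambda_{n},\qquad
d\mu=\frac{\rho^{n}}{n!}=\lambda_{1}\cdots\lambda_{n}\,dV.
\]
The operator $\Delta=\tr_{\omega}\ddb$ is one half of the Laplace--Beltrami
operator. The heat semigroup $P_{t}=e^{t\Delta}$ has kernel $H(x,y,t)$, and it is
a contraction on $L^{1}$, $L^{2}$ and $L^{\infty}$.

Let $v(x,r)$ be the ratio of $V(x,r)$ to the volume of a Euclidean ball of radius
$r$. By the Bishop--Gromov theorem, $v(x,r)\leq1$ is nonincreasing in $r$. The
same theorem, applied at a point at distance $R/3$ from $x$, gives the familiar
bound
\begin{equation}\label{rev}
V(x,r)\leq C\frac{r}{R}V(x,R),\qquad r\leq R.
\end{equation}
We also have $\Delta d(x,\cdot)^{2}\leq2n$ in the sense of distributions.

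We shall use the following three results.

\begin{proposition}\label{known}
(i) (\cite{ly})
$H(x,y,t)\leq CV(x,\sqrt{t})^{-1}\exp(-d(x,y)^{2}/5t)$.

(ii) (\cite[Chapter 5]{sc}) If $F\geq0$ is Lipschitz and
$\Delta F\geq-\ell^{-2}F$ weakly on $B(x,\ell)$, then
$F(x)\leq CV(x,\ell)^{-1}\int_{B(x,\ell)}F$.

(iii) (\cite{d1}) Let $\mathcal{L}$ be a holomorphic line bundle on a complete
K\"ahler manifold, with a possibly singular Hermitian metric whose curvature
dominates a continuous $(1,1)$-form $\gamma\geq0$. Let $\alpha$ be a
$\overline{\partial}$-closed $\mathcal{L}$-valued $(n,1)$-form, smooth and
compactly supported in the set where $\gamma>0$ and the metric is smooth. Then
$\overline{\partial}\sigma=\alpha$ has a solution with
$\int|\sigma|^{2}\leq\int|\alpha|_{\gamma}^{2}$. Here the $(0,1)$ factor of
$\alpha$ is measured with $\gamma$.
\end{proposition}

Part (ii) is the parabolic mean value inequality for the subsolution
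$e^{-t/\ell^{2}}F$.

The next lemma is a quantitative form of the Bishop--Gromov argument. It is
important that the volume deficit $D$ appears in both inequalities.

\begin{lemma}\label{geo}
Let $x\in M$, $r>0$, $0<\delta\leq1/4$ and $D=1-v(x,4r)/v(x,2r)$. There is a
measurable set $E=E(x,r,\delta)\subset B(x,r)$ such that
\[
|E|\leq C\delta DV(x,r),\qquad
\int_{B(x,r)\setminus E}d(x,\cdot)^{2}\lambda_{1}\leq C\delta^{-1}DV(x,r).
\]
\end{lemma}

\begin{proof}
Put $N=2n$ and $R=2r$. For a unit vector $\xi\in T_{x}M$, let $s_{\xi}$ be the
cut distance. Let $\mathcal{A}(s)=s^{N-1}y(s)$ be the volume density in polar
coordinates along $\xi$, extended by zero for $s\geq s_{\xi}$. The function $y$
is nonincreasing. Define
\[
\mathcal{D}_{\xi}=\int_{(0,R]}s^{N}(-dy)=N\int_{0}^{R}\mathcal{A}\,ds-R^{N}y(R).
\]
Since $N\int_{R}^{2R}\mathcal{A}\,ds\leq(2^{N}-1)R^{N}y(R)$, integration in $\xi$
gives
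\begin{equation}\label{def}
\int\mathcal{D}_{\xi}\,d\xi\leq N\,\frac{2^{N}V(x,R)-V(x,2R)}{2^{N}-1}
\leq CDV(x,r).
\end{equation}

Let $E$ consist of the points $\exp_{x}(\tau\xi)$ with $\tau<\min(r,s_{\xi})$ and
$(1+2\delta)\tau>s_{\xi}$. If such a point exists in the direction $\xi$, then
$s_{\xi}<R$. With $s'=s_{\xi}/(1+2\delta)$, this direction contributes to $|E|$
at most
\[
\int_{s'}^{s_{\xi}}\mathcal{A}\,ds\leq2\delta s_{\xi}^{N}y(s')
=2\delta s_{\xi}^{N}\int_{(s',s_{\xi}]}(-dy)\leq C\delta\mathcal{D}_{\xi}.
\]
The first inequality now follows from \eqref{def}.

On $(0,s_{\xi})$ put $\psi=-y'/y\geq0$. The Riccati inequality gives
$(s^{2}\psi)'\geq s^{2}\lambda_{1}$, and so
$s^{2}\psi(s)\geq\int_{0}^{s}\tau^{2}\lambda_{1}\,d\tau$. With
$b=\min(R,s_{\xi})$ we obtain
\[
\mathcal{D}_{\xi}\geq\int_{0}^{b}s\psi\mathcal{A}\,ds
\geq\int_{0}^{b}\tau^{2}\lambda_{1}
\Big(\int_{\tau}^{b}\frac{\mathcal{A}(s)}{s}ds\Big)d\tau.
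\]
Suppose that $\tau<r$ and $(1+2\delta)\tau\leq s_{\xi}$. The function
$\mathcal{A}^{1/(N-1)}$ is concave and nonnegative on $(0,s_{\xi})$. Hence
$\mathcal{A}(s)\geq2^{1-N}\mathcal{A}(\tau)$ for $\tau\leq s\leq(1+\delta)\tau$,
and the inner integral is at least $c\delta\mathcal{A}(\tau)$. Integrating in
$\xi$ and using \eqref{def}, we get the second inequality.
\end{proof}

Finally, we introduce the dyadic quantities used below. For $j\geq0$ let
$r_{j}=2^{j}$, $B_{j}=B(r_{j})$, $V_{j}=V(r_{j})$ and $v_{j}=v(o,r_{j})$. Set
\[
a_{j}=r_{j}^{2}V_{j}^{-1/n},\qquad
\theta_{j}=V_{j}^{\frac1n-1}\int_{B_{j}}S,\qquad
X_{J}=\sum_{j=0}^{J}\theta_{j}.
\]
The number $a_{j}$ is a dimensional multiple of $v_{j}^{-1/n}$. In particular
$c\leq a_{j}\leq a_{j+1}\leq4a_{j}$.

\section{The heat equation}

Fix an integer $J\geq1$. Choose a smooth function $f$ with $0\leq f\leq S$, equal
to $S$ on $B_{J}$ and compactly supported in $B_{J+1}$. Define
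\begin{equation}\label{uw}
w(\cdot,t)=P_{t}f,\qquad u(\cdot,t)=\int_{0}^{t}P_{\tau}f\,d\tau.
\end{equation}
These functions are smooth and nonnegative, and $\Delta u=w-f$. Thus
\begin{equation}\label{trace}
\tr_{\omega}(\rho+\ddb u)=w\qquad\text{on }B_{J}.
\end{equation}
The form $\rho+\ddb u$ is a truncated version of the Hodge heat deformation of
$\rho$ studied by Ni and Tam (\cite{nt}). We shall only use its trace. We
abbreviate $u_{j}=u(\cdot,r_{j}^{2})$ and $w_{j}=w(\cdot,r_{j}^{2})$.

\begin{lemma}\label{heat}
There are numbers $b_{0},\dots,b_{J}\geq0$, with $\sum b_{j}\leq CX_{J+1}$, such
that the following hold.

(i) On $B_{j+1}$ we have $r_{j}^{2}w_{j}\leq a_{j}b_{j}$ and
$0\leq u_{j+1}-u_{j}\leq a_{j}b_{j}$.

(ii) Let $G_{j}=\int_{0}^{r_{j}^{2}}P_{\tau}(S\mathbf{1}_{B_{j+1}})\,d\tau$. If
$j\leq I\leq J$, then
\[
u_{I}\leq G_{j}+C_{1}a_{I}X_{J+1}\qquad\text{on }B_{j}.
\]

(iii) For every $\Lambda>0$,
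\[
|\{x\in B_{j}:G_{j}(x)\geq\Lambda\}|\leq
CV_{j}\Big(\frac{a_{j}\theta_{j+1}}{\Lambda}\Big)^{\frac{n}{n-1}}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{known}(i) and volume comparison,
\begin{equation}\label{gauss}
H(x,y,t)\leq CV_{j}^{-1}\exp(-c\,r(y)^{2}/r_{j}^{2})
\end{equation}
in each of the following two cases:
\begin{itemize}
\item[(a)] $x\in B_{j+1}$ and $r_{j}^{2}\leq t\leq4r_{j}^{2}$;
\item[(b)] $x\in B_{j}$, $y\notin B_{j+1}$ and $0<t\leq r_{j}^{2}$.
\end{itemize}
In case (b) we have $d(x,y)\geq r(y)/2\geq r_{j}$, so the Gaussian absorbs the
factor $(r_{j}^{2}/t)^{n}$.

For $i\geq j$,
\[
\int_{B_{i}}f\leq2^{2n(i-j)}V_{j}^{1-1/n}\theta_{\min(i,J+1)}.
\]
Splitting $M$ into dyadic annuli, we find that $r_{j}^{2}$ times the integral of
$f$ against the right side of \eqref{gauss} is at most $a_{j}b_{j}/3$. Here
\[
b_{j}=C\sum_{i\geq j}2^{j-i}\theta_{\min(i,J+1)}.
\]
Clearly $\sum_{j\leq J}b_{j}\leq CX_{J+1}$. Case (a) now gives (i). Case (b)
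gives $u_{j}\leq G_{j}+a_{j}b_{j}$ on $B_{j}$. Adding the increments in (i) and
using $a_{i}\leq a_{I}$ for $i\leq I$, we obtain (ii).

For (iii), put $k=r_{j}^{2}V_{j}^{-1}\int_{B_{j+1}}S\leq Ca_{j}\theta_{j+1}$, and
assume $k>0$. Split the integral defining $G_{j}$ at $\tau=\sigma r_{j}^{2}$,
where $0<\sigma\leq1$. The first part has $L^{1}$ norm at most $\sigma kV_{j}$.
For $x\in B_{j}$ and $\tau\leq r_{j}^{2}$ we have
$H(x,y,\tau)\leq C(r_{j}^{2}/\tau)^{n}V_{j}^{-1}$. Since $n\geq2$, the second
part is at most $C_{2}\sigma^{1-n}k$ on $B_{j}$.

If $\Lambda\geq2C_{2}k$, choose $\sigma$ so that $C_{2}\sigma^{1-n}k=\Lambda/2$,
and apply Chebyshev's inequality to the first part. If $\Lambda<2C_{2}k$, the
assertion is trivial.
\end{proof}

\section{Dimension Estimates}

Let $L=K_{M}^{-1}$, with the metric induced by $\omega$. Its curvature form is
$\rho$. We first construct many sections of $L^{q}$ that are concentrated on a
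given open set.

\begin{lemma}\label{exist}
Let $\Omega\subset M$ be open and relatively compact with $\mu(\Omega)>0$, and
let $\eta>0$. For all large $q$ there is a finite-dimensional space
$\mathcal{E}_{q}\subset H^{0}(M,L^{q})$ such that
$\dim\mathcal{E}_{q}\geq c_{1}\mu(\Omega)q^{n}$ and
\[
\int_{M}|s|^{2}\leq e^{\eta q}\int_{\Omega}|s|^{2}
\qquad\text{for all }s\in\mathcal{E}_{q}.
\]
\end{lemma}

\begin{proof}
Choose a compact set $K\subset\Omega\cap\{\rho>0\}$ with
$\mu(K)\geq\mu(\Omega)/2$. Around each point of $K$ there are holomorphic
coordinates $z$ and a holomorphic frame $\mathbf{e}$ of $L$ with
$-\log|\mathbf{e}|^{2}=|z|^{2}+O(|z|^{3})$, uniformly on $K$.

For small $\delta$, take a maximal $10\delta$-separated subset
$\{x_{1},\dots,x_{m}\}$ of $K$ with respect to the K\"ahler metric $\rho$ on
$\{\rho>0\}$. Then $m\delta^{2n}\geq c\mu(\Omega)$. The coordinate balls
$U_{k}=\{|z|<\delta\}$ centered at the $x_{k}$ are disjoint and lie in $\Omega$.
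On each of them
\[
\tfrac12\ddb|z|^{2}\leq\rho\leq2\ddb|z|^{2},\qquad
\big|\log|\mathbf{e}|^{2}\big|\leq2\delta^{2}.
\]
Fix a cutoff $0\leq\chi\leq1$, supported in the unit ball of $\mathbb{C}^{n}$ and
equal to one on the ball of radius $1/2$. Set
\[
\Phi=c_{0}\delta^{2}\chi(z/\delta)\log|z/\delta|^{2}\quad\text{on each }U_{k},
\]
and $\Phi=0$ elsewhere. Then $\Phi\leq0$. If $c_{0}=c_{0}(n)$ is small, we also
have $\ddb\Phi\geq-\rho/2$ on $M$.

Let $P=(P_{1},\dots,P_{m})$ be polynomials of degree at most
$\lfloor c_{0}\delta^{2}q\rfloor-n$. Let $\|P\|^{2}$ be the sum of their squared
Euclidean $L^{2}$ norms on $\{|z|<\delta\}$. Put
$\tilde{s}=\chi(z/\delta)P_{k}\mathbf{e}^{q}$ on $U_{k}$, and $\tilde{s}=0$
elsewhere.

Sections of $L^{q}$ are $(n,0)$-forms with values in $L^{q+1}$. With the
additional weight $e^{-q\Phi}$, the latter bundle has curvature at least
$q\rho/2$. Also $|\Phi|\leq C\delta^{2}$ on the support of
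$\overline{\partial}\tilde{s}$. By Proposition \ref{known}(iii), the solution of
$\overline{\partial}\sigma=\overline{\partial}\tilde{s}$ of least weighted norm
satisfies
\[
\int_{M}|\sigma|^{2}\leq\int_{M}|\sigma|^{2}e^{-q\Phi}
\leq C'e^{C\delta^{2}q}\|P\|^{2}.
\]
Here and in the rest of this proof, $C'$ is independent of $q$ and $P$.

The section $s=\tilde{s}-\sigma$ is holomorphic, depends linearly on $P$, and
satisfies $\int_{M}|s|^{2}\leq C'e^{C\delta^{2}q}\|P\|^{2}$. The weight forces
$\sigma$ to vanish at $x_{k}$ to order greater than $c_{0}\delta^{2}q-n$. Hence
$P_{k}$ is a Taylor polynomial of $s/\mathbf{e}^{q}$ at $x_{k}$. Since monomials
are orthogonal on a ball,
\[
\|P\|^{2}\leq C'e^{2\delta^{2}q}\int_{\Omega}|s|^{2}.
\]
So $P\mapsto s$ is injective, and its image $\mathcal{E}_{q}$ has dimension at
least $cm(\delta^{2}q)^{n}$ for large $q$. Taking first $\delta$ small and then
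$q$ large gives the lemma.
\end{proof}

Now fix $J$, and let $u_{j}$ and $b_{j}$ be as in Section 3. Put
$\alpha_{j}=a_{j}b_{j}$. On $H^{0}(M,L^{q})$ consider the positive definite
Hermitian forms
\[
Q_{j}(s)=\int_{B_{j}}|s|^{2}e^{-qu_{j}},\qquad0\leq j\leq J.
\]
The next lemma says that only few sections can grow slowly from one scale to the
next.

\begin{lemma}\label{count}
Let $0\leq j<J$ and $\beta>0$. For all large $q$, every finite-dimensional space
$\mathcal{F}\subset H^{0}(M,L^{q})$ on which $Q_{j+1}\leq e^{q\beta}Q_{j}$
satisfies
\[
\dim\mathcal{F}\leq C_{3}\,q^{n}\Big(\frac{\alpha_{j}+\beta}{a_{j}}\Big)^{n}.
\]
\end{lemma}

\begin{proof}
Write $R=r_{j}$, $b=\alpha_{j}+\beta$ and $\varphi=b\,r(x)^{2}/R^{2}$. Set
\[
F_{s}=|s|^{2}e^{-q(u_{j}+\varphi)},\qquad\|s\|^{2}=\int_{B(2R)}F_{s}.
\]
For $s\in\mathcal{F}$, Lemma \ref{heat}(i) and the bound $\varphi\leq b$ on
$B(R)$ give
\[
\int_{B(2R)}|s|^{2}e^{-qu_{j}}\leq e^{q\alpha_{j}}Q_{j+1}(s)
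\leq e^{qb}Q_{j}(s)\leq e^{2qb}\int_{B(R)}F_{s}.
\]
Outside $B(3R/2)$ we have $\varphi\geq2b$. Therefore
\begin{equation}\label{conc}
\|s\|^{2}\leq2\int_{B(3R/2)}F_{s}\qquad\text{for all }s\in\mathcal{F}.
\end{equation}

By \eqref{trace}, $\Delta\log(|s|^{2}e^{-qu_{j}})=-qw_{j}$ on $B(2R)$ away from
the zeros of $s$. It follows that
$\Delta\log(|s|^{2}e^{-qu_{j}}+\eta)\geq-qw_{j}$ on $B(2R)$ for every $\eta>0$.
Moreover $w_{j}\leq b/R^{2}$, and $\Delta\varphi\leq2nb/R^{2}$ weakly.
Subtracting $q\varphi$, exponentiating and letting $\eta\rightarrow0$, we get
\[
\Delta F_{s}\geq-\ell^{-2}F_{s}\quad\text{weakly on }B(2R),
\qquad\text{where }\ell^{-2}=3nqb/R^{2}.
\]
For large $q$ we have $\ell<R/2$. By compactness, we also have
$V(x,\ell)\geq c\ell^{2n}$ for all $x\in B(3R/2)$ once $q$ is large. Proposition
\ref{known}(ii) then gives $F_{s}(x)\leq C\ell^{-2n}\|s\|^{2}$ at these points.

Let $\{s_{i}\}$ be an orthonormal basis of $\mathcal{F}$ for $\|\cdot\|$. Since
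$L^{q}$ has rank one, $\sum_{i}F_{s_{i}}(x)$ is the maximum of $F_{s}(x)$ over
unit vectors $s\in\mathcal{F}$. By \eqref{conc},
\[
\dim\mathcal{F}\leq2\int_{B(3R/2)}\sum_{i}F_{s_{i}}\leq CV_{j}\ell^{-2n}
\leq C(qb/a_{j})^{n}.\qedhere
\]
\end{proof}

Comparing the two lemmas over many consecutive scales, we arrive at the key
estimate of this paper.

\begin{proposition}\label{key}
Let $0\leq I<J$, $\Lambda>0$ and $\Omega=\{x\in B_{I}:u_{I}(x)<\Lambda\}$. Then
\[
(J-I)\,\mu(\Omega)^{1/n}\leq C\Big(\frac{\Lambda}{a_{I}}+X_{J+1}\Big).
\]
\end{proposition}

\begin{proof}
We may assume that $\gamma=\mu(\Omega)^{1/n}>0$. Take $\mathcal{E}_{q}$ from
Lemma \ref{exist} with $\eta=\Lambda$, and let
$N=\dim\mathcal{E}_{q}\geq c_{1}\gamma^{n}q^{n}$. Since $u\geq0$, for
$I\leq k\leq J$ and $s\in\mathcal{E}_{q}$ we have
\begin{equation}\label{up}
Q_{k}(s)\leq\int_{M}|s|^{2}\leq e^{q\Lambda}\int_{\Omega}|s|^{2}
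\leq e^{2q\Lambda}Q_{I}(s).
\end{equation}

Put $\beta_{j}=c_{2}\gamma a_{j}$, where $C_{3}(2c_{2})^{n}=c_{1}/2$. Fix $q$ so
large that Lemma \ref{count} applies with $\beta=\beta_{j}$ for all $I\leq j<J$.
Consider the eigenvalues of $Q_{j+1}$ relative to $Q_{j}$ on $\mathcal{E}_{q}$.
By Lemma \ref{heat}(i), all of them are at least $e^{-q\alpha_{j}}$. If
$\alpha_{j}\leq\beta_{j}$, then Lemma \ref{count} shows that at least half of
them exceed $e^{q\beta_{j}}$. Whether or not $\alpha_{j}\leq\beta_{j}$, it
follows that
\[
\log\det(Q_{j}^{-1}Q_{j+1})\geq Nq\big(\tfrac12\beta_{j}-2\alpha_{j}\big).
\]
Summing and using \eqref{up}, we obtain
\[
\sum_{j=I}^{k-1}a_{j}\big(\tfrac12c_{2}\gamma-2b_{j}\big)\leq2\Lambda
\qquad\text{for all }I<k\leq J.
\]
The weights $1/a_{j}$ are positive and nonincreasing. Summation by parts
therefore gives
\[
\sum_{j=I}^{J-1}\big(\tfrac12c_{2}\gamma-2b_{j}\big)\leq\frac{2\Lambda}{a_{I}}.
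\]
The proposition follows because $\sum b_{j}\leq CX_{J+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Fix $I$, and let $J>I$. By Lemma \ref{heat}(ii), the set $\Omega$ in Proposition
\ref{key} is all of $B_{I}$ when
\[
\Lambda=1+r_{I}^{2}\sup_{B_{I+1}}S+C_{1}a_{I}X_{J+1}.
\]
Hence $(J-I)\mu(B_{I})^{1/n}\leq C'+CX_{J+1}$, with $C'$ independent of $J$.
Letting first $J$ and then $I$ tend to infinity, we get
\begin{equation}\label{low}
\liminf_{J\rightarrow\infty}\frac{X_{J}}{J}\geq c\,\mu(M)^{1/n}.
\end{equation}
For $r_{j}\leq r\leq r_{j+1}$ we have
$V(r)^{1/n-1}\int_{B(r)}S\geq c\theta_{j}$. This proves the first assertion. The
second follows from the identity
\[
V(r)^{\frac1n-1}\int_{B(r)}S=
\Big(\frac{V(r)}{r^{2n}}\Big)^{1/n}\frac{r^{2}}{V(r)}\int_{B(r)}S.\qedhere
\]
\end{proof}

\section{Rough Curvature Estimates}

We now bring in the pinching. The integration by parts below is a local K\"ahler
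form of the almost-Schur lemma of De Lellis and Topping (\cite{dt}), and the last
step is Simon's absorption argument (\cite{si}). From now on $p=14n+5$.

\begin{proposition}\label{rough}
If $0<\eps\leq1/2$ and $\lambda_{1}\geq\eps S$ on $B(x_{0},R)$, then
\[
\frac{R^{4}}{V(x_{0},R/4)}\int_{B(x_{0},R/4)}S^{2}\leq C\eps^{-2p}.
\]
\end{proposition}

\begin{proof}
Write
\[
Y(x,r)=\frac{r^{4}}{V(x,r)}\int_{B(x,r)}S^{2},\qquad
k(x,r)=\frac{r^{2}}{V(x,r)}\int_{B(x,r)}S.
\]
Let $B(x,3r)\subset B(x_{0},R)$ and $0<\eta\leq1/2$.

\emph{Step 1.} Choose a smooth function $f$ with $0\leq f\leq S$, equal to $S$ on
$B(x,2r)$ and compactly supported in $B(x,3r)$. Define $u$ and $w$ by \eqref{uw}
at the time $t=(\eta\eps r)^{2}$. The form $\sigma=\rho+\ddb u$ is closed, and
its trace is $w$ on $B(x,2r)$.

For real $(1,1)$-forms set
$\mathcal{Q}(\alpha,\beta)=\tr\alpha\tr\beta-\langle\alpha,\beta\rangle$, so that
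\[
\alpha\wedge\beta\wedge\omega^{n-2}=(n-2)!\,\mathcal{Q}(\alpha,\beta)\,dV.
\]
On $B(x,2r)$ we have
\[
\mathcal{Q}(\rho,\rho)=\sum_{i\neq j}\lambda_{i}\lambda_{j}\geq\eps S^{2},
\qquad\mathcal{Q}(\sigma,\sigma)=w^{2}-|\sigma|^{2},
\]
and
$\mathcal{Q}(\sigma,\sigma)-\mathcal{Q}(\rho,\rho)
=\mathcal{Q}(\ddb u,\sigma+\rho)$.

Let $0\leq\chi\leq1$ be a cutoff supported in $B(x,2r)$, equal to one on
$B(x,r)$, with $|\nabla\chi|\leq2/r$. Since $\sigma+\rho$ is closed, Stokes'
theorem gives
\[
\int\chi^{2}(\eps S^{2}+|\sigma|^{2})\leq\int\chi^{2}w^{2}
+C\int\chi|\nabla\chi||\nabla u|(|\sigma|+S).
\]
By Young's inequality,
\[
\frac{\eps}{2}\int_{B(x,r)}S^{2}\leq\int_{B(x,2r)}w^{2}
+\frac{C}{\eps r^{2}}\int_{M}|\nabla u|^{2}.
\]
Since $u,w\geq0$ and $\|u\|_{L^{2}}\leq t\|f\|_{L^{2}}$,
\[
\int_{M}|\nabla u|^{2}=2\int_{M}(f-w)u\leq2t\int_{B(x,3r)}S^{2}.
\]
By Proposition \ref{known}(i), $r^{2}w\leq C(\eta\eps)^{-2n}k(x,3r)$ on
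$B(x,2r)$. Therefore
\begin{equation}\label{s1}
Y(x,r)\leq C\eta^{2}Y(x,3r)+C(\eta\eps)^{-4n-1}k(x,3r)^{2}.
\end{equation}

\emph{Step 2.} Let $0<\delta\leq1/4$. By Lemma \ref{geo} and \eqref{rev}, the set
$E(x,3r,\delta)\cup B(x,\delta r)$ has volume at most $C\delta V(x,3r)$. On this
set we use the Cauchy--Schwarz inequality. On the rest of $B(x,3r)$ we use
$S\leq\lambda_{1}/\eps$ and Lemma \ref{geo}. This gives
\[
k(x,3r)^{2}\leq C\delta Y(x,3r)+C\eps^{-2}\delta^{-6}.
\]
Take $\delta=\eta^{2}(\eta\eps)^{4n+1}$ and substitute into \eqref{s1}. Since
$28n+9\leq2p$, we get
\begin{equation}\label{s2}
Y(x,r)\leq C\eta^{2}Y(x,3r)+C(n,\eta)\eps^{-2p}.
\end{equation}

\emph{Step 3.} Call $(x,r)$ admissible if $d(x_{0},x)+4r\leq R$. Let $Y^{*}$ be
the supremum of $Y$ over admissible pairs. It is finite because $S$ is bounded on
$B(x_{0},R)$. Given an admissible pair, cover $B(x,r)$ by at most $C$ balls
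$B(y,r/10)$ with $y\in B(x,r)$. Each pair $(y,3r/10)$ is admissible. Thus
\eqref{s2} and volume comparison give
\[
Y^{*}\leq C\eta^{2}Y^{*}+C(n,\eta)\eps^{-2p}.
\]
Choosing $\eta=\eta(n)$ small, we conclude that $Y^{*}\leq C\eps^{-2p}$. The pair
$(x_{0},R/4)$ is admissible, so the proof is complete.
\end{proof}

\section{Sharp Pinching Estimates}

In this section we assume that \eqref{pinch} holds outside a compact set, with
$\kappa>0$. After rescaling the metric, which does not affect condition (ii), we
may assume that this compact set lies in $B(1/4)$. Put
$\eps_{j}=\kappa(r_{j+1})/n$. This sequence is nonincreasing, $\eps_{j}\leq1/2$,
and
\[
\lambda_{1}\geq\eps_{j}S\qquad\text{on }B_{j+1}\setminus B(1/4).
\]

For $j\geq1$ let $A_{j}=B_{j}\setminus B_{j-1}$. Define a measure $\nu$ and a
function $F$ on $M\setminus B_{0}$ by
\[
d\nu=V_{j}^{-1}dV,\qquad F=V_{j}^{1/n}S\qquad\text{on }A_{j}.
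\]
By \eqref{rev}, $(V_{i}/V_{j})^{1-1/n}\leq C2^{(i-j)/2}$ for $i\leq j$. Splitting
each $B_{j}$ into annuli, we therefore obtain
\begin{equation}\label{XF}
X_{I}\leq C\theta_{0}+C\int_{B_{I}\setminus B_{0}}F\,d\nu.
\end{equation}
Cover $A_{j}$ by at most $C$ balls of radius $r_{j}/16$ centered in $A_{j}$, and
apply Proposition \ref{rough} with $R=r_{j}/4$. This gives
\begin{equation}\label{L2}
\int_{A_{j}}F^{2}d\nu\leq Ca_{j}^{-2}\eps_{j}^{-2p}\leq C\eps_{j}^{-2p}.
\end{equation}
As $\nu(A_{j})\leq1$, it follows that
\begin{equation}\label{apriori}
X_{I}\leq C\theta_{0}+CI\eps_{I}^{-p}.
\end{equation}

The loss of volume at the $j$-th scale will be measured by
\[
e_{j}=v_{j}^{\frac{1}{2n}}\Big(1-\frac{v_{j+2}}{v_{j+1}}\Big).
\]
We have $v_{j}\leq2^{2n}v_{j+1}$, and $1-y\leq2n(1-y^{1/2n})$ for $0\leq y\leq1$.
Hence $e_{j}\leq4n\big(v_{j+1}^{1/2n}-v_{j+2}^{1/2n}\big)$, and so
\begin{equation}\label{sum}
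\sum_{j\geq1}e_{j}\leq4n.
\end{equation}
This holds whether or not $M$ has Euclidean volume growth.

The next lemma is the sharp counterpart of \eqref{apriori}. Its main term is
linear in $1/\eps_{j}$, and the power of $1/\eps$ in its last term is less than
one.

\begin{lemma}\label{iter}
If $1\leq I<J$ and $0<\eps\leq\eps_{I}$, then
\[
X_{I}\leq C\Big(\theta_{0}+\eps I+\sum_{j=1}^{I}\frac{e_{j}}{\eps_{j}}\Big)
+\frac{C\eps^{-1+\frac1n}\log(1/\eps)}{J-I}\,X_{J+1}.
\]
\end{lemma}

\begin{proof}
Write $U=B_{I}\setminus B_{0}$, $X=X_{J+1}$ and $W=J-I$. We may assume that
$X>0$. By \eqref{XF}, it is enough to estimate $\int_{U}F\,d\nu$.

On $U$ we have $\lambda_{1}\cdots\lambda_{n}\geq\eps^{n-1}S^{n}/n$, and
$F^{n}d\nu=S^{n}dV$. By H\"older's inequality, every measurable set $Z\subset U$
satisfies
\begin{equation}\label{hol}
\int_{Z}F\,d\nu\leq C\eps^{-1+\frac1n}\,\nu(Z)^{1-\frac1n}\mu(Z)^{\frac1n}.
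\end{equation}

Apply Lemma \ref{geo} with center $o$, radius $r_{j}$ and
$\delta_{j}=v_{j}^{1/2n}/4$. Set
\[
E=\bigcup_{j=1}^{I}A_{j}\cap E(o,r_{j},\delta_{j}).
\]
By \eqref{sum}, $\nu(E)\leq C\sum e_{j}\leq C$. On $A_{j}$ we have
$S\leq4r(x)^{2}\lambda_{1}/(\eps_{j}r_{j}^{2})$. Therefore
\begin{equation}\label{p1}
\int_{U\setminus E}F\,d\nu\leq
C\sum_{j=1}^{I}\frac{v_{j}^{1/n}}{\eps_{j}\delta_{j}}
\Big(1-\frac{v_{j+2}}{v_{j+1}}\Big)
\leq C\sum_{j=1}^{I}\frac{e_{j}}{\eps_{j}}.
\end{equation}

To control the curvature inside $E$, we decompose $U$ according to the size of
the function $u_{I}$ from Section 3. For $l\geq0$ let
\[
\Lambda_{l}=2^{l+1}C_{1}a_{I}X,\qquad
\Omega_{l}=\{x\in B_{I}:u_{I}(x)<\Lambda_{l}\}.
\]
Proposition \ref{key} gives
\begin{equation}\label{mu}
\mu(\Omega_{l})^{1/n}\leq C2^{l}X/W.
\end{equation}
By Lemma \ref{heat}(ii), $G_{j}\geq\Lambda_{l}/2$ on $A_{j}\setminus\Omega_{l}$
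for $j\leq I$. By Lemma \ref{heat}(iii) and the inequalities $a_{j}\leq a_{I}$
and $\sum_{j\leq I}\theta_{j+1}\leq X$, we get
\begin{equation}\label{nu}
\nu(U\setminus\Omega_{l})\leq
C\sum_{j=1}^{I}\Big(\frac{\theta_{j+1}}{2^{l}X}\Big)^{\frac{n}{n-1}}
\leq C2^{-\frac{ln}{n-1}}.
\end{equation}
The powers of $2^{l}$ in \eqref{mu} and \eqref{nu} cancel exactly in
\eqref{hol}. Thus
\begin{equation}\label{p2}
\int_{Z}F\,d\nu\leq C\eps^{-1+\frac1n}\frac{X}{W}
\end{equation}
for $Z=(U\cap\Omega_{l+1})\setminus\Omega_{l}$ and every $l\geq0$. Since
$\nu(E)\leq C$, the same bound holds for $Z=E\cap\Omega_{0}$.

Finally let $l_{0}=\lceil2(p+1)\log_{2}(1/\eps)\rceil$. By the Cauchy--Schwarz
inequality, \eqref{L2} and \eqref{nu},
\begin{equation}\label{p3}
\int_{U\setminus\Omega_{l_{0}}}F\,d\nu
\leq CI^{1/2}\eps^{-p}2^{-l_{0}/2}\leq C\eps I.
\end{equation}
The set $U$ is covered by $U\setminus E$, $E\cap\Omega_{0}$,
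$U\setminus\Omega_{l_{0}}$, and the sets
$(U\cap\Omega_{l+1})\setminus\Omega_{l}$ with $0\leq l<l_{0}$. Adding \eqref{p1},
\eqref{p2} and \eqref{p3} proves the lemma.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{TA}]
That (ii) implies (i) is shown in the Appendix. Suppose that (i) holds and that
$\int_{1}^{\infty}\kappa(r)\,dr/r=\infty$. Then $\kappa>0$. If $\kappa$ does not
tend to zero, replace it by $\min\{\kappa,1/\log(e+r)\}$; the integral still
diverges. With the notation of this section, we then have
\[
\eps_{j}\rightarrow0,\qquad\sum_{j}\eps_{j}=\infty.
\]
Since $\Ric$ is positive definite somewhere, $\mu(M)>0$. By \eqref{low}, there is
$\gamma>0$ such that $X_{I}\geq\gamma I$ for all large $I$.

We claim that there is a constant $C'$ such that, for all large integers $T$,
\begin{equation}\label{claim}
T\leq C'\sum_{j=1}^{T}\frac{e_{j}}{\eps_{j}}+\eps_{T}^{-1+\frac{1}{2n}}.
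\end{equation}
Write $\eps=\eps_{T}$. We may assume that $T\geq\eps^{-1+1/2n}$. Put
\[
h=4n(p+1),\qquad W=\Big\lfloor\frac{T}{4h}\Big\rfloor,\qquad
I_{i}=\Big\lceil\frac{T}{2}\Big\rceil+i(W+1)\quad(0\leq i\leq h).
\]
For large $T$ we have $I_{h}\leq T$ and $W\geq T/8h$. Apply Lemma \ref{iter} with
$I=I_{i}$ and $J=I_{i}+W$, for $0\leq i<h$. For large $T$, the coefficient of
$X_{J+1}=X_{I_{i+1}}$ is at most
\[
C\eps^{\frac{1}{2n}}\log(1/\eps)\leq\eps^{\frac{1}{4n}}\leq\tfrac12.
\]
Iterating $h$ times and then using \eqref{apriori}, we obtain
\begin{align*}
\frac{\gamma T}{2}\leq X_{I_{0}}
&\leq C\Big(\theta_{0}+\eps T+\sum_{j=1}^{T}\frac{e_{j}}{\eps_{j}}\Big)
+\eps^{p+1}X_{T}\\
&\leq C\Big(\theta_{0}+\eps T+\sum_{j=1}^{T}\frac{e_{j}}{\eps_{j}}\Big).
\end{align*}
Since $\eps_{T}\rightarrow0$, we have $C(\theta_{0}+\eps T)\leq\gamma T/4$ for
large $T$. This proves \eqref{claim}.

Suppose that \eqref{claim} holds for $T\geq T_{0}\geq1$. Multiply it by
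$\eps_{T}-\eps_{T+1}\geq0$ and sum over $T\geq T_{0}$. All terms are nonnegative,
so the order of summation may be exchanged. We get
\[
\sum_{T\geq T_{0}}\eps_{T}\leq\sum_{T\geq T_{0}}T(\eps_{T}-\eps_{T+1})
\leq C'\sum_{j\geq1}e_{j}+\int_{0}^{1}y^{-1+\frac{1}{2n}}dy.
\]
The right side is finite by \eqref{sum}. This contradicts
$\sum\eps_{j}=\infty$.
\end{proof}

\appendix
\section{}

Here we prove that (ii) implies (i) in Theorem \ref{TA}. The examples are
$U(n)$-invariant metrics on $\mathbb{C}^{n}$. Liu and Ni (\cite{ln}) used such
metrics, in the form studied by Wu and Zheng (\cite{wz}), for the rates
$(\log r)^{-1-\delta}$. To reach every integrable rate, we prescribe the Ricci
potential directly.

By (ii), the nonincreasing function $\kappa(e^{s/4})$ is integrable near
$s=+\infty$. So there is a smooth function $h:\mathbb{R}\rightarrow(0,1/2)$ with
$h'>0$ such that
\begin{itemize}
\item $h(s)=e^{s}$ near $-\infty$;
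\item $h'(s)\geq\kappa(e^{s/4})$ for large $s$, and $h'(s)\rightarrow0$ as
$s\rightarrow+\infty$.
\end{itemize}
Put $s=\log|z|^{2}$, and define
\[
\psi(s)=\int_{-\infty}^{s}h(\tau)\,d\tau,\qquad
x(s)=\Big(n\int_{-\infty}^{s}e^{n\tau-\psi(\tau)}d\tau\Big)^{1/n},
\]
and $\phi(s)=\int_{-\infty}^{s}x(\tau)\,d\tau$.

Near the origin, $\psi=|z|^{2}$, and $x/|z|^{2}$ is a smooth positive function of
$|z|^{2}$. Hence $\omega=\ddb\phi$ is a smooth K\"ahler form on
$\mathbb{C}^{n}$. Its eigenvalues with respect to $\ddb|z|^{2}$ are $x'e^{-s}$,
once, and $xe^{-s}$, with multiplicity $n-1$. Their product is $e^{-\psi}$, so
$\rho=\ddb\psi$. The Ricci eigenvalues are therefore $h'/x'$ and $h/x$, and
$\Ric>0$ everywhere.

Since $0<\psi'<1/2$,
\[
e^{ns-\psi}\leq x^{n}\leq\frac{n}{n-1/2}\,e^{ns-\psi}.
\]
As $x'/x=e^{ns-\psi}x^{-n}$, this gives $3/4\leq x'/x\leq1$. The distance to the
origin is
\[
r=\int_{-\infty}^{s}\sqrt{x'/2}\,d\tau,
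\]
which is at least $e^{s/4}$ for large $s$. So the metric is complete. For large
$s$ the eigenvalue $h'/x'$ is the smaller one, and
\[
\frac{\Ric_{\min}}{\Ric_{\max}}=\frac{h'}{h}\cdot\frac{x}{x'}\geq h'
\geq\kappa(e^{s/4})\geq\kappa(r).
\]
Thus \eqref{pinch} holds outside a compact set. \qed

\begin{thebibliography}{CFYZ}

\bibitem[CL]{cl} P.-Y. Chan and M.-C. Lee, Volume growth and gap theorem for
manifolds with non-negative complex sectional curvature, arXiv:2611.24575.

\bibitem[CHL]{chl} S.-C. Chang, Y. Han and C. Lin, On the sharp dimension
estimate of CR holomorphic functions in Sasakian manifolds, arXiv preprint, 2018.

\bibitem[CFYZ]{cfyz} B.-L. Chen, X.-Y. Fu, L. Yin and X.-P. Zhu, Sharp dimension
estimates of holomorphic functions and rigidity, Trans. Amer. Math. Soc. 358
(2006), 1435--1454.

\bibitem[CZ]{cz} B.-L. Chen and X.-P. Zhu, Positively curved complete noncompact
K\"ahler manifolds, arXiv:math/0211373.

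\bibitem[CM]{cm} T. H. Colding and W. P. Minicozzi II, Harmonic functions on
manifolds, Ann. of Math. 146 (1997), 725--747.

\bibitem[DT]{dt} C. De Lellis and P. M. Topping, Almost-Schur lemma, Calc. Var.
Partial Differential Equations 43 (2012), 347--354.

\bibitem[D1]{d1} J.-P. Demailly, Estimations $L^{2}$ pour l'op\'erateur
$\overline{\partial}$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus
d'une vari\'et\'e k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. 15
(1982), 457--511.

\bibitem[D2]{d2} J.-P. Demailly, Champs magn\'etiques et in\'egalit\'es de Morse
pour la $d''$-cohomologie, Ann. Inst. Fourier 35 (1985), 189--229.

\bibitem[DJ]{dj} Y. Deng and R. Ji, Complete K\"ahler manifolds with pinched
Ricci curvature, arXiv:2610.40419.

\bibitem[DSS]{dss} A. Deruelle, F. Schulze and M. Simon, Initial stability
estimates for Ricci flow and three dimensional Ricci-pinched manifolds,
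arXiv:2203.15313.

\bibitem[LT]{lt} M.-C. Lee and P. M. Topping, Three-manifolds with non-negatively
pinched Ricci curvature, arXiv:2204.00504.

\bibitem[Li]{li} P. Li, Harmonic sections of polynomial growth, Math. Res. Lett.
4 (1997), 35--44.

\bibitem[LY]{ly} P. Li and S.-T. Yau, On the parabolic kernel of the
Schr\"odinger operator, Acta Math. 156 (1986), 153--201.

\bibitem[LN]{ln} G. Liu and L. Ni, Ricci pinching on complete K\"ahler manifolds,
arXiv:2610.16563.

\bibitem[Lo]{lo} J. Lott, On 3-manifolds with pointwise pinched nonnegative Ricci
curvature, Math. Ann. 388 (2024), 2787--2806.

\bibitem[M]{m} N. Mok, An embedding theorem of complete K\"ahler manifolds of
positive Ricci curvature onto quasi-projective varieties, Math. Ann. 286 (1990),
373--408.

\bibitem[N]{n} L. Ni, A monotonicity formula on complete K\"ahler manifolds with
nonnegative bisectional curvature, J. Amer. Math. Soc. 17 (2004), 909--946.

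\bibitem[NST]{nst} L. Ni, Y. Shi and L.-F. Tam, Poisson equation,
Poincar\'e--Lelong equation and curvature decay on complete K\"ahler manifolds,
J. Differential Geom. 57 (2001), 339--388.

\bibitem[NT]{nt} L. Ni and L.-F. Tam, Poincar\'e--Lelong equation via the
Hodge--Laplace heat equation, Compos. Math. 149 (2013), 1856--1870.

\bibitem[SC]{sc} L. Saloff-Coste, Aspects of Sobolev-type inequalities, London
Math. Soc. Lecture Note Ser. 289, Cambridge University Press, 2002.

\bibitem[Si]{si} L. Simon, Schauder estimates by scaling, Calc. Var. Partial
Differential Equations 5 (1997), 391--407.

\bibitem[W]{w} H. Wang, A dimension estimate for polynomial growth holomorphic
functions, arXiv:2610.16174.

\bibitem[WZ]{wz} H.-H. Wu and F. Zheng, Examples of positively curved complete
K\"ahler manifolds, in Geometry and Analysis, No. 1, Adv. Lect. Math. 17,
International Press, 2011, 517--542.

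\bibitem[Y]{yin} H. Yin, Ricci pinching on complete K\"ahler manifolds with
nonnegative bisectional curvature, arXiv:2610.22969.

\end{thebibliography}
\end{document}
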